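\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\stl}{\stackrel{law}{=}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Two-sided permanental inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $\al$-permanental vector whose kernel $K$ is the inverse of an $M$-matrix with diagonal entries $a_i$. Marcus and Rosen coupled $X$ with independent standard gamma variables $\xi^{(i)}$ of shape $\al$ so that $X_i\ge \xi^{(i)}/a_i$. We show that the same gamma variables can be made to bound $X$ from above as well.

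When $\al\ge1$, a coupling with $c_i\xi^{(i)}\le X_i\le r_i\xi^{(i)}$ for all $i$ exists if and only if $c_i\le 1/a_i$ for all $i$ and the matrix $\{K_{ij}/r_j\}$ has spectral radius at most one. When $\al<1$ the upper bound holds with an additional factor $(a_ir_i)^{1/\al-1}$, and this exponent is optimal. For every $\al>0$ this determines which associated permanental sequences lie within constant factors of an i.i.d.\ gamma sequence.

When only a lower bound is required, the admissible $c_i$ are exactly those whose products do not exceed the corresponding principal minors of $K$. This criterion holds for all kernels when $\al<1/2$, but not when $\al=1/2$. It gives conditions for unboundedness with no restriction on the asymmetry of the kernel.
\end{abstract}

\section{Introduction}

Let $\al>0$ and let $K$ be a real $n\times n$ matrix. A random vector $X$ in $R_+^n$ is called $\al$-permanental with kernel $K$ if
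\begin{equation}\label{def}
E\,e^{-\sum_{i} s_iX_i}=|I+KS|^{-\al},\qquad S=\diag(s_1,\ldots,s_n),\quad s_i\ge0 .
\end{equation}
These laws go back to Vere-Jones \cite{VJ}. A process is $\al$-permanental if its finite dimensional distributions are. We call $A$ a (non-singular) $M$-matrix if its off-diagonal entries are non-positive and $A^{-1}$ has non-negative entries. Eisenbaum and Kaspi \cite{EK} showed that the potential density of a transient Markov process, symmetric or not, is the kernel of an $\al$-permanental process for every $\al>0$. Such a process is said to be associated. The finite sections of its kernel are inverses of $M$-matrices \cite[Lemma 7.1]{MR}.

Throughout, $\xi_u$ has density $x^{u-1}e^{-x}/\Gamma(u)$ on $(0,\infty)$, $\xi_0=0$, and $\xi^{(1)},\xi^{(2)},\ldots$ are independent copies of $\xi_\al$. When $K$ is non-singular, $a_1,\ldots,a_n$ are the diagonal entries of $A=K^{-1}$. We write $\rho(\cdot)$ for the spectral radius.

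Marcus and Rosen \cite[Theorem 1.1]{MR} proved that when $A$ is an $M$-matrix there is a coupling in which
\begin{equation}\label{PI}
X_i\ge a_i^{-1}\xi^{(i)},\qquad i=1,\ldots,n .
\end{equation}
This is the coupling form of their Permanental Inequality. It is the source of the conditions for unboundedness in \cite{MR} and of lower bounds in \cite{MR2}. Our main result is that one can keep (\ref{PI}) and, with the same $\xi^{(i)}$, obtain an upper bound whose constants do not involve the dimension.

\begin{theorem}\label{main}
Let $X$ be an $\al$-permanental vector with kernel $K$, where $K^{-1}$ is an $M$-matrix. Let $R=\diag(r_1,\ldots,r_n)$, $r_i>0$, satisfy
\begin{equation}\label{spec}
\rho(KR^{-1})\le1 .
\end{equation}
Then there is a coupling in which, almost surely, for all $i$,
\begin{align}
a_i^{-1}\xi^{(i)}&\le X_i\le r_i\,\xi^{(i)} &&\text{if }\al\ge1,\label{two}\\
a_i^{-1}\xi^{(i)}&\le X_i\le r_i\,(a_ir_i)^{1/\al-1}\,\xi^{(i)} &&\text{if }\al<1.\label{twob}
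\end{align}
When $\al$ is an integer, (\ref{two}) also holds for every symmetric positive definite $K$ that satisfies (\ref{spec}).
\end{theorem}

One may always take $r_i=\rho(K)$. The next theorem shows that neither side of (\ref{two}) can be improved, and that the change at $\al=1$ is unavoidable.

\begin{theorem}\label{sharp}
(i) Let $X$ be an $\al$-permanental vector with a non-singular kernel $K$, and let $c_i\ge0$ and $0<r_i<\infty$. If there is a coupling in which
\begin{equation}\label{cr}
c_i\xi^{(i)}\le X_i\le r_i\xi^{(i)},\qquad i=1,\ldots,n,
\end{equation}
then $c_i\le 1/a_i$ for all $i$ and (\ref{spec}) holds. Thus, when $\al\ge1$ and $K^{-1}$ is an $M$-matrix, these two conditions are necessary and sufficient for (\ref{cr}).

(ii) For each $\al<1$ the exponent $1/\al-1$ in (\ref{twob}) cannot be lowered, even if the right-hand side is multiplied by a constant depending on $\al$.
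\end{theorem}

For processes we obtain a criterion that is the same for all $\al$.

\begin{corollary}\label{seq}
Let $\al>0$ and let $\{X_t,t\in T\}$ be an associated $\al$-permanental process on a countable set. The following are equivalent.
\begin{enumerate}
\item[(a)] There are constants $0<c\le r<\infty$ and a coupling with independent copies $\xi^{(t)}$ of $\xi_\al$ such that, almost surely, $c\,\xi^{(t)}\le X_t\le r\,\xi^{(t)}$ for all $t\in T$.
\item[(b)] The spectral radii of the finite sections of the kernel, and the diagonal entries of their inverses, are bounded.
\end{enumerate}
\end{corollary}

\begin{example}
Take any Markov chain on a countable set with total jump rate at most one at each state, and kill it at rate $b>0$. The rows of its potential matrix sum to $1/b$. In a finite section, $1/a_i$ is the expected time that the chain started at $t_i$ spends there before it visits another point of the section (see the proof of \cite[Lemma 7.1]{MR}). Hence $1/a_i\ge1/(1+b)$. So, for $\al\ge1$, the associated process can be realized with
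\[
\frac{\xi^{(t)}}{1+b}\le X_t\le \frac{\xi^{(t)}}{b}\qquad\text{for all }t.
\]
\end{example}

By Theorem \ref{sharp}, the constants $1/a_i$ are the best possible as soon as any upper bound as in (\ref{cr}) is required. When none is required they can be increased, and we determine exactly how far. Write $X\succeq Y$ if there is a coupling with $X_i\ge Y_i$ for all $i$. For $J\subseteq[n]=\{1,\ldots,n\}$ let $K_J=\{K_{ij}\}_{i,j\in J}$ and $p_J=|K_J|$, with $p_\emptyset=1$.

\begin{theorem}\label{one}
Let $X$ be an $\al$-permanental vector with kernel $K$, where $K^{-1}$ is an $M$-matrix, and let $c_i\ge0$. Then $X\succeq(c_1\xi^{(1)},\ldots,c_n\xi^{(n)})$ if and only if
\begin{equation}\label{minor}
\prod_{i\in J}c_i\le |K_J|\qquad\text{for all }J\subseteq[n].
\end{equation}
\end{theorem}

For instance, if $n=2$, $K_{11}=K_{22}=1$ and $|K|=\ep$, then (\ref{PI}) gives $c_1=c_2=\ep$, whereas the best common value is $\sqrt\ep$.

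It is natural to ask whether the hypothesis on $K^{-1}$ is needed.

\begin{theorem}\label{gen}
(i) If $\al<1/2$, every non-singular kernel of an $\al$-permanental vector has the same principal minors as the inverse of an $M$-matrix. Consequently, if $\al<1/2$ or $X$ is infinitely divisible, Theorem \ref{main} holds for every non-singular kernel and Theorem \ref{one} holds for every kernel.

(ii) There is a $1/2$-permanental vector $X$ such that all principal minors of its kernel are at least one, but $X\not\succeq(\xi^{(1)},\ldots,\xi^{(n)})$.
\end{theorem}

Theorem \ref{one} strengthens the conditions for unboundedness in \cite{MR}.

\begin{corollary}\label{unb}
Let $\{X_t,t\in T\}$, $T$ countably infinite, be an $\al$-permanental process with kernel $u$. Assume that it is infinitely divisible or that $\al<1/2$. Let $v_n$ be the supremum of $|\{u(t_i,t_j)\}_{i,j=1}^n|^{1/n}$ over $t_1,\ldots,t_n\in T$. Then
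\[
\sup_{t\in T}X_t\ge\limsup_{n\to\infty}v_n\log n\qquad a.s.
\]
\end{corollary}

Since $p_J\ge\prod_{i\in J}a_i^{-1}$ (see (\ref{piv}) below), this contains \cite[Theorem 1.3]{MR}. For an associated process with kernel $u$ put, as in \cite{MR},
\[
\widehat\sigma^2_{s,t}=2-\frac{u(s,t)}{u(t,t)}-\frac{u(t,s)}{u(s,s)} .
\]

\begin{corollary}\label{sud}
Let $X$ be an associated $\al$-permanental process, let $t_1,\ldots,t_n$, $n\ge2$, be distinct, and set $\delta_i=\frac12\min_{j\ne i}\widehat\sigma^2_{t_i,t_j}$. Then
\[
\big(X_{t_i}/u(t_i,t_i)\big)_{i\le n}\succeq\big(\delta_i\xi^{(i)}\big)_{i\le n},
\]
and the constant $1/2$ cannot be increased. In particular, Theorems 1.4 and 5.1 of \cite{MR} hold without their hypotheses on the asymmetry of $u$.
\end{corollary}

Other comparison inequalities for permanental vectors are given by Eisenbaum \cite{E} and by Ding and Anantharam \cite{DA}. We are not aware of an earlier coupling of the form (\ref{cr}). Theorem \ref{one} has relatives for $\{0,1\}$-valued variables. Lyons and Steif \cite{LyS} found when a stationary determinantal process dominates a product measure, and Liggett and Steif \cite{LiS} did so for stationary or exchangeable FKG measures. Permanental vectors that are neither infinitely divisible nor given by a symmetric kernel, as in Theorem \ref{gen}(ii), were first constructed by Eisenbaum and Maunoury \cite{EM}.

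Two questions are left open. When $\al<1$ we do not find the exact set of $r_i$ for which (\ref{cr}) holds. When $\al>1/2$ we do not decide whether Theorem \ref{one} holds for all kernels.

\medskip
Section \ref{s2} collects preliminaries, including the representation from \cite{MR} on which our proofs are built. In Section \ref{s3} we show that adding a suitable independent vector makes the components of $X$ independent. Theorems \ref{main} and \ref{sharp} and Corollary \ref{seq} are proved in Section \ref{s4}, Theorem \ref{one} in Section \ref{s5}, Theorem \ref{gen} in Section \ref{s6}, and Corollaries \ref{unb} and \ref{sud} in Section \ref{s7}. An elementary minimization is left to the Appendix.

\section{Permanental vectors and their kernels}\label{s2}

Couplings that share a marginal can be glued together, and a family of couplings with tight marginals is tight. Hence $\succeq$ is transitive, and both $\succeq$ and the existence of a coupling as in (\ref{cr}) are preserved under weak limits. Note also that $(X_i/c_i)$ has kernel $K\diag(1/c_i)$, and that
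\[
P(s):=|I+KS|=\sum_{J\subseteq[n]}p_J\prod_{i\in J}s_i .
\]
In particular the law of $X$, the $a_i$, and $\rho(KR^{-1})$ depend on $K$ only through its principal minors.

Suppose $A=K^{-1}$ is an $M$-matrix and write $A=D-B$, where $D=\diag(a_i)$. By \cite[Lemma 2.1 and Theorem 2.1]{MR} there is a vector $Z$ of non-negative integers such that
\begin{equation}\label{rep}
E\prod_iz_i^{Z_i}=\frac{|I-D^{-1}B|^{\al}}{|I-\diag(z)D^{-1}B|^{\al}}
\qquad\text{and}\qquad
(a_iX_i)_{i\le n}\stl(\xi_{\al+Z_i})_{i\le n}.
\end{equation}
Here and below, gamma variables with random shapes are conditionally independent given the shapes.

Now let $K$ be any kernel. Let $\mathcal O$ be the interior of the convex set on which $Ee^{-s\cdot X}<\infty$. Since $X_i\stl K_{ii}\xi_\al$, it contains $R_+^n$, and it contains $te_i$ whenever $1+tK_{ii}>0$, where $e_i$ is the $i$-th unit vector. By analyticity (\ref{def}) holds on $\mathcal O$. For $s\in\mathcal O$, tilting the law of $X$ by $e^{-s\cdot X}$ therefore gives an $\al$-permanental vector with kernel
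\begin{equation}\label{tilt}
K^s=(I+KS)^{-1}K .
\end{equation}
This equals $(A+S)^{-1}$ when $K$ is non-singular. The next lemma is essentially known (compare \cite{VJ,KM}); we include a proof.

\begin{lemma}\label{basic}
Let $K$ be the kernel of an $\al$-permanental vector. Then so is $K+\ep I$ for $\ep>0$, and its principal minors are positive and at least as large as those of $K$. Moreover $p_J\ge0$ and
\begin{equation}\label{sub}
p_{J\cup H}\,p_{J\cap H}\le p_J\,p_H,\qquad J,H\subseteq[n].
\end{equation}
In particular $K_{ij}K_{ji}\ge0$, and all $p_J$ are positive if $K$ is non-singular.
\end{lemma}

\begin{proof}
Since $P>0$ on $R_+^n$, we have $p_J=\lim_{t\to\infty}t^{-\#J}P(t\one_J)\ge0$. Given $X$, let $N_i$ be independent Poisson variables with means $X_i/\ep$. Then $(\ep\xi_{\al+N_i})_{i\le n}$ has Laplace transform
\begin{equation}\label{noise}
\prod_i(1+\ep s_i)^{-\al}\,E\exp\Big(-\sum_i\frac{s_iX_i}{1+\ep s_i}\Big)=|I+(K+\ep I)S|^{-\al}.
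\end{equation}
The principal minors of $K+\ep I$ are $\sum_{H\subseteq J}\ep^{\#(J\setminus H)}p_H$. This proves the first assertion, and allows us to assume in (\ref{sub}) that all $p_J>0$.

Under the tilt by $s\in R_+^n$, $X_i$ has the law of $\kappa_i(s)\xi_\al$, where $\kappa_i=\partial_iP/P$. If $s\le s'$, the second tilted law has a bounded density with respect to the first. Comparing tails gives $\kappa_i(s')\le\kappa_i(s)$. Also
\begin{equation}\label{kap}
\lim_{t\to\infty}\kappa_i(t\one_J)=p_{J\cup\{i\}}/p_J,\qquad i\notin J .
\end{equation}
So this ratio decreases as $J$ increases, which is equivalent to (\ref{sub}). The last two assertions follow from $p_{\{i,j\}}\le K_{ii}K_{jj}$ and $p_{[n]}\le p_Jp_{[n]\setminus J}$.
\end{proof}

For non-singular $K$, it follows from (\ref{sub}) that the numbers $d_i=p_{[i]}/p_{[i-1]}$ satisfy
\begin{equation}\label{piv}
a_i^{-1}\le d_i\le K_{ii},\qquad \prod_{i\in J}d_i\le p_J,\qquad \prod_{i=1}^nd_i=|K| .
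\end{equation}

\section{Completion to a vector with independent components}\label{s3}

Call a function on $[0,1)^n$ a \emph{positive series} if it is the sum there of a power series with non-negative coefficients. Set
\begin{equation}\label{f}
f(x,y)=\frac{1-xy}{(1-x)(1-y)}=\frac1{1-y}+\frac x{1-x}.
\end{equation}

\begin{lemma}\label{l31}
For every $\gamma\ge0$, both $f^\gamma/(1-y)$ and $f^{1+\gamma}$ are positive series.
\end{lemma}

\begin{proof}
Since $f$ is a positive series, we may assume that $0<\gamma<1$. Let $C_\gamma=\sin(\pi\gamma)/\pi$. From $t^\gamma=C_\gamma\int_0^\infty t(t+\la)^{-1}\la^{\gamma-1}d\la$ we get
\[
(1+w)^\gamma=1+C_\gamma\int_0^\infty\frac{w}{1+w+\la}\,\frac{\la^\gamma\,d\la}{1+\la},\qquad w\ge0 .
\]
Take $w=x(1-y)/(1-x)$, so that $1+w=(1-y)f$. This gives
\[
\frac{f^\gamma}{1-y}=(1-y)^{-\gamma}\left(\frac1{1-y}+C_\gamma\int_0^\infty\frac{x}{1+\la-x(y+\la)}\,\frac{\la^\gamma\,d\la}{1+\la}\right),
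\]
which is a positive series. By symmetry so is $f^\gamma/(1-x)$, and then so is $f^{1+\gamma}$, by (\ref{f}).
\end{proof}

The coefficient of $xy$ in $f^\beta$ is $\beta(\beta-1)$. This is where the threshold $\al=1$ enters the proof.

Let $M$ be an $n\times n$ matrix with non-negative entries and $\rho(M)<1$, and set
\[
\Delta(x)=|I-\diag(x)M|,\qquad \psi(x)=\Delta(x)\prod_{i=1}^n(1-x_i)^{-1}.
\]
Then $\Delta>0$ on $[0,1]^n$. Fix $k$. Let $M'$ and $x'$ be obtained by deleting the index $k$, and let $b$ and $c$ be the $k$-th row and column of $M$ with $M_{kk}$ removed. Schur's formula gives
\begin{equation}\label{schur}
\Delta(x)=|I-\diag(x')M'|\,\big(1-x_k\varphi_k(x')\big),
\end{equation}
where
\[
\varphi_k(x')=M_{kk}+b\,(I-\diag(x')M')^{-1}\diag(x')\,c .
\]
Expanding the inverse shows that $\varphi_k$ is a positive series. Taking $x_k=1$ in (\ref{schur}) shows that $\varphi_k<1$.

\begin{lemma}\label{l32}
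For $\beta\ge1$ and each $k$, both $\psi^\beta$ and $\psi^\beta(1-x_k)/(1-x_k\varphi_k)$ are positive series.
\end{lemma}

\begin{proof}
We use induction on $n$, with $\psi=1$ when $n=0$. Put $x_k=1$ in (\ref{schur}) and evaluate the left-hand side by pivoting on the $k$-th diagonal entry. We obtain
\[
|I-\diag(x')M'|\,(1-\varphi_k)=(1-M_{kk})\,|I-\diag(x')\widetilde M|,\qquad \widetilde M=M'+\frac{c\,b}{1-M_{kk}} .
\]
The matrix $\widetilde M$ is non-negative, and $|I-t\widetilde M|>0$ for $0\le t\le1$. By the Perron--Frobenius theorem $\rho(\widetilde M)<1$. Let $\widetilde\psi$ be the function that corresponds to $\widetilde M$. By induction, $g=((1-M_{kk})\widetilde\psi)^\beta$ is a positive series. By (\ref{schur}),
\[
\psi^\beta=g\,f(x_k,\varphi_k)^\beta,\qquad
\psi^\beta\,\frac{1-x_k}{1-x_k\varphi_k}=g\,\frac{f(x_k,\varphi_k)^{\beta-1}}{1-\varphi_k}.
\]
Now apply Lemma \ref{l31}.
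\end{proof}

For $0<q<1$ let $NB(\beta,q)$ be the negative binomial law with generating function $((1-q)/(1-qz))^\beta$. From now on $\beta=\al\vee1$.

\begin{lemma}\label{l33}
Let $K^{-1}$ be an $M$-matrix, let $\rho(KR^{-1})<1$, and let $Z$ be as in (\ref{rep}). Then $q_i=1-1/(a_ir_i)$ lies in $(0,1)$, and there is a vector $W$ of non-negative integers, independent of $Z$, such that:
\begin{enumerate}
\item[(a)] the $Z_i+W_i$ are independent, with laws $NB(\beta,q_i)$;
\item[(b)] for each $k$, the conditional law of $W_k$ given $(W_j)_{j\ne k}$ is stochastically smaller than $NB(\beta,q_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A-R^{-1}=\diag(a_iq_i)-B$ has the non-negative inverse $\sum_{j\ge0}(KR^{-1})^jK$, so it is an $M$-matrix. Therefore $q_i>0$, and $M=\diag(a_iq_i)^{-1}B$ has spectral radius less than one \cite[Chapter 6]{BP}. Put $x_i=q_iz_i$. By (\ref{rep}), the generating function of $Z$ is a constant multiple of $\Delta(x)^{-\al}$. Consider
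\[
F(x)=\Delta(x)^{\al}\prod_i(1-x_i)^{-\beta}=\psi(x)^\beta\,\Delta(x)^{-(\beta-\al)} .
\]
The last factor is a positive series, because $\beta\ge\al$ and $-\log\Delta(x)=\sum_{j\ge1}\tr((\diag(x)M)^j)/j$. By Lemma \ref{l32}, $F$ is a positive series. Let $W$ have generating function $F(q_1z_1,\ldots,q_nz_n)/F(q_1,\ldots,q_n)$. Multiplying generating functions gives (a).

By (\ref{schur}),
\[
\beta F-(1-x_k)\frac{\partial F}{\partial x_k}=\al\,\varphi_k\,F\,\frac{1-x_k}{1-x_k\varphi_k},
\]
and the right-hand side is a positive series by Lemma \ref{l32}. Fix values of $(W_j)_{j\ne k}$ that have positive probability, and let $\pi_l$ be the conditional probability that $W_k=l$. Comparing coefficients, we find
\[
(l+1)\pi_{l+1}\le q_k(\beta+l)\pi_l,\qquad l\ge0 .
\]
The weights of $NB(\beta,q_k)$ satisfy this with equality. So the ratio of $\pi_l$ to these weights is non-increasing in $l$, which implies (b).
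\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{s4}

Lemma \ref{l33} reaches independence by adding a vector whose size is unrelated to that of $X$. The next lemma replaces this addition by multiplications by bounded factors. As in the Knothe--Rosenblatt construction, it uses conditional quantiles, one coordinate at a time.

\begin{lemma}\label{l41}
Let $U$ and $Y$ be independent random vectors in $R_+^n$ such that $V=U+Y$ has independent components. Assume that for each $k$:
\begin{enumerate}
\item[(a)] given $(U_j)_{j\ne k}$, $U_k$ has the law of $\xi_\al+G$, with $G\ge0$ independent of $\xi_\al$ (the law of $G$ may depend on the conditioning);
\item[(b)] given $(Y_j)_{j\ne k}$, the law of $\xi_\al+Y_k$, with $\xi_\al$ independent of $Y$, is stochastically smaller than the unconditional law of $V_k$;
\item[(c)] there is an increasing $1$-Lipschitz function $h_k$ such that $h_k(V_k)\stl\xi_\al$ and $h_k(v)\ge v/m_k$ for all $v\ge0$.
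\end{enumerate}
Then there is a coupling in which $\xi^{(k)}\le U_k\le m_k\xi^{(k)}$ for all $k$.
\end{lemma}

\begin{proof}
For $0\le k\le n$ set
\[
T^k=(h_1(V_1),\ldots,h_k(V_k),U_{k+1},\ldots,U_n).
\]
Then $T^0=U$ and $T^n\stl(\xi^{(1)},\ldots,\xi^{(n)})$.

Fix $k\ge1$ and condition on $(U_j,Y_j)_{j\ne k}$. By (a), the pair $(U_k,Y_k)$ then has the law of $(\xi_\al+G,Y_k)$, with $\xi_\al$, $G$ and $Y_k$ independent. By (c),
\[
(\xi_\al+G)/m_k\le h_k(\xi_\al+G+Y_k)\le h_k(\xi_\al+Y_k)+G .
\]
By (b) and (c), $h_k(\xi_\al+Y_k)$ is stochastically smaller than $\xi_\al$, and it is independent of $G$. Hence the conditional laws satisfy
\begin{equation}\label{sand}
U_k/m_k\preceq h_k(V_k)\preceq U_k .
\end{equation}
By averaging, (\ref{sand}) remains true when we condition only on the $n-1$ coordinates that $T^{k-1}$ and $T^k$ share.

Now sample these $n-1$ coordinates. Generate the $k$-th coordinates of both vectors by applying their conditional quantile functions to a single uniform variable. By (\ref{sand}), this is a coupling of the laws of $T^{k-1}$ and $T^k$ in which
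\[
T^k_j=T^{k-1}_j\quad(j\ne k),\qquad T^{k-1}_k/m_k\le T^k_k\le T^{k-1}_k .
\]
Glue the $n$ couplings together. Each coordinate changes only once, so $T^0_k/m_k\le T^n_k\le T^0_k$ for all $k$.
\end{proof}

\begin{lemma}\label{l42}
Let $N$ have law $NB(\beta,q)$ and let $m=(1-q)^{-\beta/\al}$. The increasing bijection $h$ of $R_+$ for which $h(\xi_{\al+N})\stl\xi_\al$ is $1$-Lipschitz and satisfies $h(v)\ge v/m$.
\end{lemma}

\begin{proof}
Let $N'$ have law $NB(\al,1-1/m)$. Computing Laplace transforms shows that $\xi_{\al+N'}\stl m\xi_\al$. If $\al\ge1$, then $N\stl N'$ and $h(v)=v/m$, and we are done.

Let $\al<1$, so that $N$ is geometric. The ratio $P(N'=l)/P(N=l)$ is log-convex in $l$ and equals one at $l=0$. It is therefore at most one on an initial interval and greater than one after it. Hence $N\preceq N'$ and $\xi_{\al+N}\preceq m\xi_\al$, which means that $h(v)\ge v/m$.

Let $\la_0$ and $\la_1$ be the hazard rates (density divided by tail) of $\xi_\al$ and $\xi_{\al+N}$. The ratio of the density of $\xi_{\al+N}$ to that of $\xi_\al$ is a power series with non-negative coefficients, so it is increasing. This gives $\la_1\le\la_0$ and $h(v)\le v$. Also $\la_0$ is decreasing, since $1/\la_0(v)=\int_0^\infty(1+t/v)^{\al-1}e^{-t}dt$. Differentiating $\log P(\xi_\al>h(v))=\log P(\xi_{\al+N}>v)$ we get
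\[
h'(v)=\frac{\la_1(v)}{\la_0(h(v))}\le\frac{\la_0(v)}{\la_0(h(v))}\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K^{-1}$ be an $M$-matrix. Replacing $R$ by $(1+\ep)R$ and letting $\ep\to0$, we may assume that $\rho(KR^{-1})<1$. With $W$ as in Lemma \ref{l33}, take independent vectors
\[
U=(\xi_{\al+Z_i})_{i\le n}\stl(a_iX_i)_{i\le n},\qquad Y=(\xi_{W_i})_{i\le n}.
\]
By Lemma \ref{l33}(a), $U+Y\stl(\xi_{\al+Z_i+W_i})_{i\le n}$ has independent components. In Lemma \ref{l41}, hypothesis (a) holds with $G=\xi_{Z_k}$, and (b) follows from Lemma \ref{l33}(b). Hypothesis (c) follows from Lemma \ref{l42}, with $m_k=(a_kr_k)^{\beta/\al}$. We obtain
\[
\xi^{(k)}\le a_kX_k\le(a_kr_k)^{\beta/\al}\xi^{(k)},
\]
which is (\ref{two}) when $\al\ge1$ and (\ref{twob}) when $\al<1$.

Now let $K$ be symmetric and positive definite, and let $\al$ be an integer. By adding independent copies of the coupling we reduce to $\al=1$. By passing to $R^{-1/2}KR^{-1/2}$ we reduce to $R=I$, so that $\Lambda=A-I$ is positive semidefinite. Let $J$ be a random subset of $[n]$ with $P(J=H)=|\Lambda_H|/|A|$, and let $\theta_i$ be standard exponential variables, with $X$, $J$ and the $\theta_i$ independent. Then
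\[
E\exp\Big(-\sum_{i\in J}s_i\theta_i\Big)=\frac{|I+\Lambda(I+S)^{-1}|}{|A|}=\frac{|I+KS|}{|I+S|}.
\]
So the $X_i+1_{\{i\in J\}}\theta_i$ are independent standard exponential variables.

We apply Lemma \ref{l41} with $U_i=a_iX_i$, $Y_i=a_i1_{\{i\in J\}}\theta_i$, $h_i(v)=v/a_i$ and $m_i=a_i\ge1$. Hypothesis (c) is clear. For (a), write $X_i=(\eta_i^2+\tilde\eta_i^2)/2$, with $\eta,\tilde\eta$ independent centered Gaussian vectors with covariance $K$. Given $(\eta_j,\tilde\eta_j)_{j\ne k}$, the variable $2U_k$ is non-central chi-square with two degrees of freedom. Thus $U_k$ has the law of $\xi_{1+N}$ with $N$ Poisson, and (a) follows by averaging.

For (b), Fischer's inequality gives $|\Lambda_{H\cup\{k\}}|\le(a_k-1)|\Lambda_H|$ for $k\notin H$. So, given $J\setminus\{k\}$, the probability that $k\in J$ is at most $1-1/a_k$. When it equals $1-1/a_k$, the Laplace transform of $\xi_1+Y_k$ is
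\[
\frac1{1+s}\Big(\frac1{a_k}+\frac{1-1/a_k}{1+a_ks}\Big)=\frac1{1+a_ks},
\]
which is that of $V_k$. This proves (b), and hence (\ref{two}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) By the upper bound in (\ref{cr}), $E\exp(z\sum_iX_i/r_i)$ is analytic for $|z|<1$. Near $0$ it equals $|I-zKR^{-1}|^{-\al}$. So this determinant has no zero in the open unit disc, which is (\ref{spec}).

Let $0<\la<a_i$. Use (\ref{kap}) with $J=[n]\setminus\{i\}$, where the limit is $1/a_i$. For large $t$ it gives the first inequality in
\[
\infty>E\exp\Big(\la X_i-t\sum_{j\ne i}X_j\Big)\ge E\,e^{\la c_i\xi_\al}\prod_{j\ne i}(1+tr_j)^{-\al},
\]
and the second follows from (\ref{cr}). Hence $\la c_i<1$, and so $c_i\le1/a_i$.

(ii) Let $K=(I+\one\one^T)/(n+1)$ and $R=I$. Then $\rho(K)=1$, and $K^{-1}=(n+1)I-\one\one^T$ is an $M$-matrix with $a_i=n$. Suppose that $X\preceq(m\xi^{(i)})_{i\le n}$. By the first paragraph of this proof, $m\ge1$.

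By (\ref{noise}), $(n+1)X\stl(\xi_{\al+N_i})_{i\le n}$, where the $N_i$ are conditionally independent Poisson variables with a common mean $\zeta\stl\xi_\al$. On the event $\zeta\ge6\log n$,
\[
P(\xi_{\al+N_i}<\log n\mid\zeta)\le n\,E(e^{-\xi_{\al+N_i}}\mid\zeta)\le ne^{-\zeta/2}\le n^{-2}.
\]
Therefore, for large $n$ and a constant $c>0$ that depends only on $\al$,
\[
n^{-7}\le P\Big(\min_iX_i\ge\frac{\log n}{n+1}\Big)\le P\Big(\xi_\al\ge\frac{\log n}{m(n+1)}\Big)^n\le\exp\Big(-cn\Big(\frac{\log n}{mn}\Big)^{\al}\Big).
\]
Thus $m\ge c'(n/\log n)^{1/\al-1}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{seq}]
That (a) implies (b) follows from Theorem \ref{sharp}(i). If (b) holds, Theorem \ref{main} gives couplings on all finite subsets of $T$ with the same $c$ and $r$. A diagonal argument along an exhaustion of $T$ gives a consistent family of such couplings, and hence (a).
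\end{proof}

\section{Proof of Theorem \ref{one}}\label{s5}

In \cite{MR}, (\ref{PI}) is obtained by discarding all of $Z$ in (\ref{rep}). We discard a random fraction of one component of $Z$. The result is again permanental, so the step can be repeated. Write $X^L$ for the $\al$-permanental vector with kernel $L$.

\begin{lemma}\label{thin}
Let $K^{-1}$ be an $M$-matrix, $i\in[n]$ and $0\le\theta\le1$. Obtain $K(\theta)$ from $K$ by replacing its $i$-th column with $(1-\theta)Ke_i+\theta a_i^{-1}e_i$. Then $K(\theta)^{-1}$ is an $M$-matrix and $X^K\succeq X^{K(\theta)}$. The principal minors with $i\notin J$ are unchanged, and
\begin{equation}\label{pth}
|K(\theta)_J|=(1-\theta)p_J+\theta a_i^{-1}p_{J\setminus\{i\}},\qquad i\in J.
\end{equation}
\end{lemma}

\begin{proof}
Linearity in the $i$-th column gives (\ref{pth}). In particular $|K(\theta)|=|K|$. For $\theta<1$, $K(\theta)$ is $K+\ep e_ie_i^T$, for some $\ep\ge0$, multiplied by a positive diagonal matrix. The inverse of $K+\ep e_ie_i^T$ has entries $A_{jl}-\ep A_{ji}A_{il}/(1+\ep a_i)$, which are non-positive for $j\ne l$. So $K(\theta)^{-1}$ is an $M$-matrix, and this extends to $\theta=1$ by continuity.

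By (\ref{rep}), $a_iX_i$ is the sum of a copy of $\xi_\al$ and the first $Z_i$ terms of an i.i.d.\ sequence of standard exponential variables. These are independent of each other and of $(Z_i,(X_j)_{j\ne i})$. Delete each exponential variable independently with probability $\theta$. This gives a vector $X'\le X$.

Fix $s_j$, $j\ne i$, and let $z=a_i/(a_i+s_i)$. Since $P(s)$ is affine in $s_i$, $\ell(z)=zP(s)$ is affine in $z$, and
\[
E\Big(z^{Z_i}e^{-\sum_{j\ne i}s_jX_j}\Big)=\ell(z)^{-\al},\qquad 0<z\le1 .
\]
The deletion replaces $z$ here by $\theta+(1-\theta)z$. So the Laplace transform of $X'$ is
\[
z^\al\big(\theta\ell(1)+(1-\theta)\ell(z)\big)^{-\al}=\big(\theta(1+s_i/a_i)P(s)|_{s_i=0}+(1-\theta)P(s)\big)^{-\al}.
\]
By (\ref{pth}) this is $|I+K(\theta)S|^{-\al}$.
\end{proof}

The use of tight sets below is standard in the theory of polymatroids \cite{Ed}.

\begin{proof}[Proof of Theorem \ref{one}]
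Domination implies $P(s)\ge\prod_i(1+c_is_i)$ on $R_+^n$. Taking $s=t\one_J$ and letting $t\to\infty$ gives (\ref{minor}). This argument applies to any kernel.

For the converse, discard the coordinates with $c_i=0$, recalling that principal submatrices of inverse $M$-matrices are inverse $M$-matrices. Rescale so that the remaining $c_i$ equal one. We use induction on $n$; the case $n=1$ is trivial.

Call $L$ \emph{admissible} if $L^{-1}$ is an $M$-matrix, $X\succeq X^L$, and $|L_J|\ge1$ for all $J$. Call $J$ \emph{tight} for $L$ if $|L_J|=1$. The kernel $K$ is admissible. Replacing it by another admissible kernel, we may assume that no admissible kernel has more tight sets than $K$. The empty set is tight, and by (\ref{sub}) unions and intersections of tight sets are tight.

Every $i$ lies in a tight set. Otherwise we could multiply $X_i$ by $\max_{J\ni i}p_J^{-1}<1$ and gain a tight set. Hence $[n]$ is tight. Let $H$ be maximal among the tight sets other than $[n]$, and take $i\notin H$.

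Let $J$ be a tight set that contains $i$. By the maximality of $H$, $J\cup H=[n]$. Apply (\ref{sub}) to the pair $J\setminus\{i\}$, $H$, and then to the pair $J$, $[n]\setminus\{i\}$. This gives
\[
p_{[n]\setminus\{i\}}\le p_{J\setminus\{i\}}\le p_{[n]\setminus\{i\}}=a_i .
\]
By (\ref{pth}), $J$ is tight for every $K(\theta)$. So are the tight sets that do not contain $i$. No other set can become tight as $\theta$ goes from $0$ to $1$, because at the first such $\theta$ we would have an admissible kernel with more tight sets. Therefore $K(1)$ is admissible.

In $X^{K(1)}$ the $i$-th component is independent of the others and has the law of $a_i^{-1}\xi_\al$, where $a_i^{-1}\ge1$ by admissibility. The other components have kernel $K_{[n]\setminus\{i\}}$, to which the induction hypothesis applies.
\end{proof}

\section{Kernels that are not inverse $M$-matrices}\label{s6}

We use a result of Scott and Sokal \cite[Corollary 1.10]{SS}: for $\al>0$, the function $(x_1x_2+x_1x_3+x_2x_3)^{-\al}$ is completely monotone on $(0,\infty)^3$ only if $\al\ge1/2$. The idea of tilting a kernel until an entry vanishes comes from the study of three dimensional kernels by Kogan and Marcus \cite{KM}.

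\begin{lemma}\label{l61}
Let $\al<1/2$, and let $L$ be a non-singular kernel of an $\al$-permanental vector, with no zero entries. Then
\[
L_{ij}(\tau):=L_{ij}-\tau L_{ik}L_{kj}\ne0\qquad\text{for all }i,j,k\text{ and all }\tau<1/L_{kk}.
\]
\end{lemma}

\begin{proof}
By (\ref{tilt}), $L(\tau)$ is the tilt of $L$ by $te_k$, where $\tau=t/(1+tL_{kk})$ and $t>-1/L_{kk}$. It is therefore a non-singular kernel, and its diagonal entries are positive. Its $k$-th row and column are those of $L$ multiplied by $1-\tau L_{kk}>0$.

Suppose that $L_{ij}(\tau_0)=0$ with $i,j,k$ distinct. Then $L_{ij}(\tau)$ changes sign at $\tau_0$, while $L_{ij}(\tau)L_{ji}(\tau)\ge0$ by Lemma \ref{basic}. So $L_{ji}(\tau_0)=0$ as well. Restrict $L(\tau_0)$ to $(i,j,k)$ and rescale it to have unit diagonal. We obtain a $3\times3$ kernel $G$ with $G_{12}=G_{21}=0$, $b_1=G_{13}G_{31}>0$ and $b_2=G_{23}G_{32}>0$. With $y_l=1+s_l$,
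\[
|I+GS|=y_1y_2+s_3\big(b_1y_2+b_2y_1+|G|\,y_1y_2\big).
\]
The first two components are independent copies of $\xi_\al$, so the Laplace transform is finite for $y_1,y_2,s_3>0$. Hence the power $-\al$ of this polynomial is completely monotone there. Substitute $(y_1,y_2,s_3)=\ep(b_1x_1,b_2x_2,x_3)$, divide the polynomial by $\ep^2b_1b_2$, and let $\ep\to0$. The limit contradicts the result of Scott and Sokal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(i)]
After a permutation, $A$ is block triangular with irreducible diagonal blocks, and $P(s)=|A+S|/|A|$ factors accordingly. So we may assume that $A$ is irreducible. Then so is $K^s=(A+S)^{-1}$ for every $s\in R^n_+$.

Choose $s\in R^n_+$ for which $K^s$ has the largest number of non-zero entries. If $K^s_{ij}=0$ and $K^s_{ik}K^s_{kj}\ne0$, a small increase of $s_k$ would raise this number. So the relation $K^s_{ij}\ne0$ is transitive, and by irreducibility $K^s$ has no zero entries.

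We can move from $s$ to any other point of $R_+^n$ by changing one coordinate at a time. Lemma \ref{l61} applies to each move, since $1+tK^s_{kk}=P(s+te_k)/P(s)>0$. Hence no $K^s$, $s\in R_+^n$, has a zero entry, and the signs of the entries do not depend on $s$.

Letting $\tau\to-\infty$ in Lemma \ref{l61} shows that $K_{ij}$ has the sign of $K_{i1}K_{1j}$. Also $K_{i1}$ and $K_{1i}$ have the same sign. Conjugate $K$ by the diagonal matrix of these signs, which does not change its principal minors. Then all $K^s$ have positive entries. Since
\[
(A+tI)^{-1}=t^{-1}I-t^{-2}A+O(t^{-3}),\qquad t\to\infty,
\]
the off-diagonal entries of $A$ are non-positive. This proves the first assertion.

If $X$ is infinitely divisible, $K$ is also a kernel for some index $\al/m<1/2$, so the first assertion applies to it. This extends Theorems \ref{main} and \ref{one} to non-singular kernels. For singular $K$, apply Theorem \ref{one} to $K+\ep I$, using Lemma \ref{basic}, and let $\ep\to0$.
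\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(ii)]
Let $g_1,g_2$ be independent standard normal variables and set
\[
\eta=(g_1,\ g_2-0.28g_1),\qquad \chi=(g_1+3g_2)/\sqrt{10}.
\]
Write $\chi=b^T\eta$, and let $\Sigma$ be the covariance matrix of $\eta$. Then $|\Sigma|=1$ and $|I+\Sigma S|\ge(1+s_1)(1+s_2)$ on $R_+^2$. Let $\mu_k$ be the law of $(\eta_1^2/2,\eta_2^2/2)$ under the probability measure with density $\chi^{2k}/E\chi^{2k}$. Its Laplace transform is
\[
|I+\Sigma S|^{-1/2}\phi(S)^k,\qquad \phi(S)=b^T(\Sigma^{-1}+S)^{-1}b\le\phi(0)=1 .
\]

Let $N$ have generating function $(2-z)^{-1/2}$. Given $N$, let $X\in R_+^{2m}$ consist of $m$ independent pairs with law $\mu_N$. The Laplace transform of $X$ is $Q^{-1/2}$, where
\begin{equation}\label{Q}
Q=\Big(2-\prod_{j=1}^m\phi(S_j)\Big)\prod_{j=1}^m|I+\Sigma S_j|\ \ge\ \prod_{i=1}^{2m}(1+s_i)
\end{equation}
and $S_j$ is the $j$-th diagonal $2\times2$ block of $S$. Let $\Pi$ be the permutation matrix of an $m$-cycle and set
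\[
A=I_m\otimes\Sigma^{-1}-2^{-1/m}\,\Pi\otimes bb^T .
\]
By the identity $|I-CC'|=|I-C'C|$,
\[
|A+S|=\big|I_m-2^{-1/m}\Pi\diag(\phi(S_j))\big|\prod_{j=1}^m|\Sigma^{-1}+S_j|=Q/2 .
\]
So $X$ is $1/2$-permanental with kernel $A^{-1}$. By (\ref{Q}), all principal minors of this kernel are at least one.

Let $\nu$ be the law of $(\xi^{(1)},\xi^{(2)})$ and let $\mathcal U_k=\{y_1\ge9k,\ y_2\ge(1.61)^2k\}$. Then
\[
\nu(\mathcal U_k)=e^{-11.5921k+o(k)},\qquad k\to\infty .
\]
The substitution $(g_1,g_2)=\sqrt{2k}\,(x,y)$ gives
\[
\mu_k(\mathcal U_k)=\frac{(2k)^{k+1}(0.9)^k}{2\pi\,(2k-1)!!}\int_{\mathcal V}e^{-k\Phi(x,y)}\,dx\,dy,
\]
where
\[
\Phi(x,y)=x^2+y^2-2\log|y+x/3|,\qquad \mathcal V=\{|x|\ge3,\ |y-0.28x|\ge1.61\}.
\]
We show in the Appendix that
\begin{equation}\label{num}
\Phi>12.52\quad\text{on }\mathcal V .
\end{equation}
Since $e^{-\Phi}$ is integrable, $(2k-1)!!\sim\sqrt2\,(2k/e)^k$ and $\log(0.9)<-0.1$, it follows that $\mu_k(\mathcal U_k)\le e^{-11.62k+o(k)}$. We can therefore fix $k$ and $q$ with $\mu_k(\mathcal U_k)<q<\nu(\mathcal U_k)$.

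Consider the increasing event that more than $qm$ of the $m$ pairs lie in $\mathcal U_k$. By the law of large numbers, its probability for $(\xi^{(1)},\ldots,\xi^{(2m)})$ tends to one as $m\to\infty$. Its probability for $X$ is at most $1-P(N=k)+o(1)$. So domination fails for large $m$.
\end{proof}

\section{Unbounded permanental processes}\label{s7}

\begin{proof}[Proof of Corollary \ref{unb}]
Let $C=\sup_tu(t,t)$. If $C=\infty$, then $\sup_tX_t=\infty$ almost surely, because $X_t\stl u(t,t)\xi_\al$. Assume that $C<\infty$ and let $0<\la<\la'<\limsup v_n\log n$. For infinitely many $n$ there is a section $K$ of size $n$ with $|K|\ge(\la'/\log n)^n$. Take $d_i$ as in (\ref{piv}), and let $m$ be the number of $i$ with $d_i\ge\la/\log n$. Then
\[
(\la'/\log n)^n\le C^m(\la/\log n)^{n-m},
\]
so $m\ge cn/\log\log n$ for some $c>0$ and all large $n$. By Theorems \ref{one} and \ref{gen}(i), for $0<\ep<1$,
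\[
P\Big(\sup_tX_t\le(1-\ep)\la\Big)\le P\big(\xi_\al\le(1-\ep)\log n\big)^m\le\exp\big(-m\,n^{-1+\ep+o(1)}\big).
\]
The right-hand side tends to zero, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sud}]
The vector $(X_{t_i}/u(t_i,t_i))$ has kernel $K_{ij}=u(t_i,t_j)/u(t_j,t_j)$. By the proofs of \cite[Lemmas 5.4 and 7.1]{MR}, we have $0\le K_{ij}\le1$, and for each non-empty $J$ the matrix $A=(K_J)^{-1}$ is an $M$-matrix with non-negative row sums $w_i$. In particular $0\le\delta_i\le1$.

Fiedler, Johnson, Markham and Neumann \cite{FJMN} proved that $\tr(A^{-1}A^T)\le m$ for every non-singular $m\times m$ $M$-matrix $A$. Therefore, with sums over $J$,
\[
\#J\ge\sum_{i,j}A_{ij}\frac{K_{ij}+K_{ji}}2=\sum_iw_i+\sum_{i\ne j}|A_{ij}|\frac{\widehat\sigma^2_{t_i,t_j}}2\ge\sum_i\delta_iA_{ii}.
\]
By the inequality of arithmetic and geometric means and (\ref{piv}),
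\[
\prod_{i\in J}\delta_i\le\prod_{i\in J}A_{ii}^{-1}\le|K_J| .
\]
Theorem \ref{one} now gives the coupling.

The same bound shows that, for the process $X_t/u(t,t)$, we have $v_n\ge\frac12\min_{i\ne j}\widehat\sigma^2_{t_i,t_j}$ for any $t_1,\ldots,t_n$. Corollary \ref{unb}, applied to a suitable countable set, then gives the conclusion of \cite[Theorem 5.1]{MR} from its growth condition alone. Theorem 1.4 of \cite{MR} is the case in which $u(t,t)$ is constant.

Finally, for $0<\delta<1$ the potential matrix $K=\delta I+(1-\delta)\one\one^T$ has $\widehat\sigma^2_{i,j}=2\delta$ for $i\ne j$, and $|K|^{1/n}\to\delta$ as $n\to\infty$. Since (\ref{minor}) is necessary, the constant $1/2$ cannot be increased.
\end{proof}

\section{Appendix}

\subsection{Derivation of (\ref{num})}

Both $\Phi$ and $\mathcal V$ are invariant under $(x,y)\mapsto(-x,-y)$. It therefore suffices to consider the half-plane $y+x/3>0$. There $\Phi$ is convex, so it lies above each of its tangent planes, and
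\[
\tfrac12\nabla\Phi=\Big(x-\frac1{3y+x},\ y-\frac3{3y+x}\Big).
\]
The set $\mathcal V$ is covered by
\[
C_0=\{x\le-3\}\qquad\text{and}\qquad C_\pm=\{x\ge3,\ \pm(y-0.28x)\ge1.61\}.
\]
We use the following three points. Values are rounded to three decimals, and the entry $0$ is exact.
\[
\begin{array}{c|c|c}
\text{point}&\Phi&\frac12\nabla\Phi\\[2pt]\hline
w_0=(-3,(1+\sqrt5)/2)&12.580&(-3.539,\ 0)\\
w_+=(3,\ 2.45)&12.526&(2.903,\ 2.160)\\
w_-=(3,\ -0.77)&12.532&(1.551,\ -5.118)
\end{array}
\]
The tangent plane at $w_0$ is at least $\Phi(w_0)$ on $C_0$. The set $C_\pm$ is the cone with vertex $w_\pm$ spanned by $(0,\pm1)$ and $(1,0.28)$. The gradient at $w_\pm$ has a positive inner product with both of these vectors, so the tangent plane at $w_\pm$ is at least $\Phi(w_\pm)$ on $C_\pm$. This proves (\ref{num}).

\end{document}
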